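# Double Copies of Metric BV■-algebras and the Grothendieck–Teichmüller Group

Claude

*Autonomous unpublished manuscript*

**Abstract.** The tensor product of two BV■-algebras contains a differential graded Lie algebra, the syngamy, which realises the double copy off shell. We determine all its universal local deformations. These are the $L_\infty$-structures on the same field space that are built from the products and $b$-operators of the two factors and from polynomials in the Mandelstam variables. Up to local field redefinitions, they form a torsor over the Grothendieck–Teichmüller group, with the syngamy as base point. We also show that each of them follows from an action when the factors are metric. As an example, we construct a deformation whose tree amplitudes are given by the sphere integrals of the closed string, at every multiplicity and to all orders in the string length.

## 1. Introduction and results

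**Background.** The double copy [2, 3] assembles gravitational amplitudes from two theories with colour–kinematics duality. Off shell, this duality is encoded in a BV■-algebra [4]: a differential graded (dg) commutative algebra with a second-order operator $b$ such that $[d,b]$ is the wave operator.

Borsten, Jurčo, Kim, Macrelli, Saemann, and Wolf [1] turned this into a construction of field theories. They tensor two BV■-algebras, identify left and right momenta, and restrict to the kernel of $b_-=b_L-b_R$. The result is a dg Lie algebra, called the *syngamy*. Metrics on the two factors give it a cubic action.

String theory suggests that this is not the only way to combine two such algebras. On shell, the same kinematic numerators can be contracted with sphere integrals in place of propagators. This raises two questions. Do such corrections exist off shell, as local gauge-invariant interactions, for an arbitrary pair of BV■-algebras? If so, how many are there?

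**Results.** We answer both questions. A *universal double copy* is an $L_\infty$-structure on $\ker b_-$ given by the same formulas for all pairs of BV■-algebras. It is a power series in a parameter $\alpha$ of dimension length squared, and at each order it is polynomial in the momenta (Definition 2.3). We prove the following.

1. Up to local field redefinitions, universal double copies form a torsor over Drinfeld's group $\mathrm{GRT}_1$, and the syngamy is the base point (Theorem 3.5). There is one coupling constant for each basis element of the Lie algebra $\mathfrak{grt}_1$. A basis element of weight $w$ first contributes at order $\alpha^w$.
2. Every universal double copy is equivalent to a cyclic one. For metric BV■-algebras it therefore has an action, with the kinetic term of the syngamy and local vertices (Theorem 4.2).
3. An explicit recursion produces a universal double copy whose tree amplitudes are closed-string sphere integrals contracted with the two sets of kinematic numerators (Theorem 5.2).

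The construction of [1] is the order $\alpha^0$ of each of these theories.

As in [1], we work classically and with strict BV■-algebras. The classification concerns formulas that hold in every dimension and for every pair of algebras. A particular pair may have further deformations.

**Literature overview.** BV■-algebras were introduced by Reiterer [4], and their homotopy theory is developed in [5]. A double copy of Yang–Mills theory to quartic order was given in [6], and further BV formulations appear in [7]. Most recently, [8] constructed a derived version of the syngamy that covers algebras up to homotopy and yields type IIB supergravity. These works concern the double copy without higher-derivative corrections.

Such corrections have been studied on shell at low multiplicity [9, 10], and for actions at low orders in $\alpha'$ [11]. To our knowledge, no off-shell classification to all orders has been given.

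The main outside input to our proof is Willwacher's computation of the homotopy derivations of the Gerstenhaber operad [12]. It corresponds to setting all Mandelstam variables to zero. What we add is a vanishing theorem, which shows that the Mandelstam variables neither obstruct deformations nor create new ones. Its proof starts from the Harrison differential, as in [12].

The proof of cyclicity is an algebraic form of Weinberg's soft-graviton argument [13]. The sphere integrals and their residues are well known [14, 15], as is the duality between numerators and logarithmic forms [16]. The idea of extracting local vertices from string integrals goes back to the open-string work of Mafra and Schlotterer [17].

## 2. Basics of universal double copies

We work over a field $\mathbb K$ of characteristic zero and use the Koszul sign rule throughout.

### 2.1. Syngamies of BV■-algebras

**BV■-algebras.** Momenta take values in an abelian group with a symmetric bi-additive form $p\cdot q\in\mathbb K$. We use the definition of [1, 4] for the wave operator acting on plane waves.

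**Definition 2.1.** A *BV■-algebra* is a dg commutative algebra $(\mathfrak B=\bigoplus_p\mathfrak B_p,d,m)$ with a second-order operator $b$ of degree $-1$ such that $b^2=0$. The maps $d$ and $b$ preserve momentum, the product $m$ adds momenta, and $\Box:=[d,b]$ equals $p^2$ on $\mathfrak B_p$.

The derived bracket
$$\lambda(x,y)=\{x,y\}:=b(xy)-(bx)y-(-1)^{|x|}x(by)$$
is graded symmetric of degree $-1$, and $(m,\lambda)$ is a Gerstenhaber structure. For a multilinear operation $f$, put $\partial f:=d\circ f-(-1)^{|f|}f\circ d$. With $s_{ij}:=2p_i\cdot p_j$, we have
$$\partial m=0,\qquad \partial b=p_1^2,\qquad \partial\lambda=s_{12}\,m. \tag{2.1}$$

**Syngamies.** Given two such algebras, set
$$\hat{\mathfrak B}:=\bigoplus_p\mathfrak B_{L,p}\otimes\mathfrak B_{R,p},\qquad d_\pm:=d_L\pm d_R,\qquad b_\pm:=b_L\pm b_R,\qquad \mathfrak K:=\ker b_-.$$
The syngamy of [1] is $\mathfrak K[1]$, with differential $d_+$ and bracket
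$$\mu:=\lambda\otimes m-m\otimes\lambda. \tag{2.2}$$
Its fields are the elements of degree $2$ in $\mathfrak K$.

### 2.2. Operads of universal operations

**Operations on $\hat{\mathfrak B}$.** Let $\mathsf{Ger}$ and $\mathsf{BV}$ be the Gerstenhaber and Batalin–Vilkovisky operads. Recall that $\mathsf{BV}(n)=\mathsf{Ger}(n)\otimes\Lambda(b_1,\dots,b_n)$, where $b_i$ acts on the $i$-th input [18]. Let $R_n$ be the polynomial ring in independent variables $s_{ij}$, $i<j$, and let $R_n^+:=R_n[p_1^2,\dots,p_n^2]$. Define
$$\mathcal P(n):=\mathsf{BV}(n)\otimes\mathsf{BV}(n)\otimes R_n^+\ \supseteq\ \mathcal D(n):=\mathsf{Ger}(n)\otimes\mathsf{Ger}(n)\otimes R_n .$$
These are dg operads acting on $\hat{\mathfrak B}$, with differential given by (2.1). The operad $\mathcal P$ contains all operations that can be written using $m$, $b$, and scalar products of momenta.

We often label inputs by a finite set $I$. For $S\subseteq I$, the set $I/S$ has $S$ replaced by one label $*$. The composition $f\circ_Sg$ inserts $g$ at $*$ and substitutes $p_*=\sum_{i\in S}p_i$. We write $\sigma_S:=\sum_{i<j\in S}s_{ij}$.

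Let $\Delta_L$ and $\Delta_R$ be the commutators with $b_L$ and $b_R$, and put $\Delta:=\Delta_L-\Delta_R$. These are derivations of $\mathcal D$ that add one bracket. On $\mathcal D(I)$ they satisfy
$$\partial\Delta_L+\Delta_L\partial=\partial\Delta_R+\Delta_R\partial=\sigma_I. \tag{2.3}$$
In particular, $\mathcal D^\Delta:=\ker\Delta$ is a dg suboperad. We note that
$$\mu=\Delta(m\otimes m),\qquad \Delta_L\mu=-\lambda\otimes\lambda,\qquad \partial(\lambda\otimes\lambda)=-s_{12}\mu .$$

**Logarithmic forms.** The space $\mathsf{Ger}(I)$ is dual to the Arnold algebra generated by the forms $\omega_{ij}=\mathrm d\log(z_i-z_j)$. Let $\mathcal A(I)$ be the tensor product of two copies of this algebra, with generators $\omega_{ij}$ and $\bar\omega_{ij}$. Then $\mathcal D(I)=\mathrm{Hom}(\mathcal A(I),R_I)$, normalised by $\mu(\omega_{12})=1$, and
$$(\partial f)(\psi)=-(-1)^{|f|}f(\Theta\psi),\qquad \Theta:=\sum_{i<j}s_{ij}(\omega_{ij}+\bar\omega_{ij}). \tag{2.4}$$
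The composition $\circ_S$ is dual to the algebra map $\mathcal A(I)\to\mathcal A(I/S)\otimes\mathcal A(S)$ given by
$$\omega_{ij}\mapsto 1\otimes\omega_{ij}\ \ \text{for } i,j\in S,\qquad \omega_{ij}\mapsto\omega_{[i][j]}\otimes1\ \ \text{otherwise}, \tag{2.5}$$
and likewise for $\bar\omega_{ij}$.

An element of $\mathcal D(n)$ has at most $2n-2$ brackets. We call it *maximal* if it has exactly that many.

**Lemma 2.2.** Let $n\ge2$. Then $\ker\Delta=\operatorname{im}\Delta$ on $\mathcal D(n)$, and $\partial$ is injective on maximal elements.

*Proof.* Up to sign, $\Delta$ is dual to the derivation of $\mathcal A(n)$ with $\omega_{ij}\mapsto1$ and $\bar\omega_{ij}\mapsto-1$. Multiplication by $\omega_{12}$ is a contracting homotopy for this derivation. If $f$ is maximal, then $\Delta_Lf=0$. If also $\partial f=0$, then (2.3) gives $\sigma_If=0$, so $f=0$. ∎

**Operations on $\mathfrak K$.** Operations with $b_-$ on an input vanish on $\mathfrak K$. The quotient of $\mathcal P(n)$ by these is
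$$\mathcal D(n)\otimes\Lambda(\beta_1,\dots,\beta_n)\otimes\mathbb K[p_1^2,\dots,p_n^2],\qquad \partial\beta_i=p_i^2,$$
where $\beta_i$ denotes $b_L$ on the $i$-th input. On this quotient, applying $b_-$ to the output acts as $\Delta$. Hence the operations that preserve $\mathfrak K$ form the dg operad
$$\mathcal S(n):=\mathcal D^\Delta(n)\otimes\Lambda(\beta_1,\dots,\beta_n)\otimes\mathbb K[p_1^2,\dots,p_n^2]. \tag{2.6}$$
The last two factors form a Koszul complex, so $\mathcal D^\Delta\to\mathcal S$ is a quasi-isomorphism.

### 2.3. Universal double copies

For a dg operad $\mathcal O$, consider the dg Lie algebra
$$\mathfrak g(\mathcal O):=\prod_{n\ge1}\mathcal O(n)^{S_n},\qquad f\bullet g:=\sum_Sf\circ_Sg,\qquad [f,g]:=f\bullet g-(-1)^{|f||g|}g\bullet f .$$
Here an $n$-ary operation of operadic degree $-e$ is given degree $2n-2-e$. A Maurer–Cartan element $l=(l_n)$, that is, an element of degree $1$ with $\partial l+l\bullet l=0$, defines an $L_\infty$-structure on $V[1]$ for every $\mathcal O$-algebra $V$. We write $D_l:=\partial+[l,-]$.

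In our operads, $e$ counts the brackets and the $\beta_i$. If the operation has degree $k$ in the scalar products, we define its *weight* as
$$w:=e+k-(n-1).$$
The weight is additive under composition and is preserved by $\partial$. Since $n=\deg+w-k+1$, the part of fixed degree and weight is finite-dimensional.

An element of degree $1$ has $n\ge2$ and $w=n-2+k\ge0$. By (2.6), its part of weight zero is a multiple of $\mu$. This multiple is the cubic coupling constant. We assume that it is non-zero and scale it to $1$.

**Definition 2.3.** A *universal double copy* is a Maurer–Cartan element $l\in\mathfrak g(\mathcal S)$ whose part of weight zero is $\mu$. Two such elements are *equivalent* if they are related by a gauge transformation $\exp\eta$, where $\eta$ has degree $0$ and positive weight.

Multiplying the part of weight $w$ by $\alpha^w$, we obtain an $L_\infty$-algebra $\mathfrak K[1][[\alpha]]$ for every pair of BV■-algebras. Its field equation is
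$$d_+\phi+\sum_{n\ge2}\frac1{n!}\,l_n(\phi,\dots,\phi)=0 .$$
The gauge transformation $\exp\eta$ is a local field redefinition. To first order, it sends $l$ to $l-D_l\eta$.

## 3. Classification of universal double copies

### 3.1. Reduction to brackets and Mandelstam variables

**Proposition 3.1.** Every Maurer–Cartan element of $\mathfrak g(\mathcal D)$ lies in $\mathfrak g(\mathcal D^\Delta)$. For Maurer–Cartan elements with leading term $\mu$, the resulting map from gauge classes in $\mathfrak g(\mathcal D)$ to gauge classes in $\mathfrak g(\mathcal S)$ is a bijection.

*Proof.* Applying $\Delta$ to the Maurer–Cartan equation gives $D_l(\Delta l)=0$. The component of $\Delta l$ of lowest arity is therefore $\partial$-closed. It is also maximal, so it vanishes by Lemma 2.2. Hence $\Delta l=0$.

Elements of degree $0$ in $\mathfrak g(\mathcal D)$ are maximal and thus lie in $\ker\Delta$. So $\mathfrak g(\mathcal D)$ and $\mathfrak g(\mathcal D^\Delta)$ have the same Maurer–Cartan elements and the same gauge transformations.

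Filtering by arity shows that $\mathfrak g(\mathcal D^\Delta)\to\mathfrak g(\mathcal S)$ is a quasi-isomorphism for $D_\mu$ in each weight. The Goldman–Millson theorem for complete filtered dg Lie algebras [19], applied to the parts of positive weight, gives the bijection. ∎

From now on, $\mathfrak g:=\mathfrak g(\mathcal D)$. Setting all $s_{ij}$ to zero gives an exact sequence of dg Lie algebras
$$0\to\mathfrak i\to\mathfrak g\to\bar{\mathfrak g}\to0,\qquad \bar{\mathfrak g}=\prod_{n\geq1}\big(\mathsf{Ger}(n)\otimes\mathsf{Ger}(n)\big)^{S_n}. \tag{3.1}$$

### 3.2. A vanishing theorem

**Single powers of momenta.** We first treat coefficients that are linear in each of $j$ momentum components. Let $\mathsf{Ger}_+$ be the operad of unital Gerstenhaber algebras. Adjoin commuting even derivations $q^1,\dots,q^j$ to it. The part of the resulting operad that is linear in each $q^a$ is
$$F_j(n):=\mathsf{Ger}_+(n)\otimes(\mathbb K^n)^{\otimes j}.$$
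Define the complex
$$C_j:=\prod_{n\ge0}\big(F_j(n)\otimes\mathsf{Ger}_+(n)\big)^{S_n},\qquad \delta:=[m\otimes\lambda,-],$$
graded as before. It has a term of arity zero only for $j=0$.

**Lemma 3.2.** The cohomology of $C_j$ consists of one class $u_j$ of degree $2j-2$, which has arity $j$ and no brackets, and of classes of degree at least $2j$.

*Proof.* The complex $C_0$ is the direct sum of $\mathbb K(1\otimes1)$, in degree $-2$, and a complex in non-negative degrees. It therefore suffices to show that
$$C_{j-1}[-2]\to C_j,\qquad g\mapsto\sum_y(m\otimes m)(q^jy,g) \tag{3.2}$$
is a quasi-isomorphism. Here the sum runs over the choice of an input $y$, and $g$ takes the other inputs. The map (3.2) commutes with $\delta$, because $m\otimes\lambda$ obeys the Leibniz rule for $m\otimes m$ and $q^j$ is a derivation.

An invariant element of $C_j$ is determined by the term in which $q^j$ acts on one chosen input $y$. Expand its right factor in the elements
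$$\{x_1,\{x_2,\dots\{x_r,y\}\dots\}\}\cdot v,\qquad v\in\mathsf{Ger}_+(T),$$
where $T$ is the set of remaining inputs. For a fixed set of $x_i$, the nested brackets form a basis on which permutations act freely. An element of $C_j$ is therefore a collection of $S_T$-invariant tensors $o\otimes v$, where $o=o(x_1,\dots,x_r;y)$ lies in $F_{j-1}$ and also depends on the inputs $T$.

Filter by $|T|$. This filtration is finite in each arity. By the computation in Appendix A, the induced differential acts on $o$ as $(-1)^{|o|}\sum_{i=0}^{r+1}(-1)^i\mathsf d_i$, where
$$\begin{aligned}
\mathsf d_0o&=x_1\,o(x_2,\dots,x_{r+1};y),\\
\mathsf d_io&=o(x_1,\dots,x_ix_{i+1},\dots,x_{r+1};y)\qquad(1\le i\le r),\\
\mathsf d_{r+1}o&=o(x_1,\dots,x_r;x_{r+1}y).
\end{aligned} \tag{3.3}$$
Define
$$(ho)(x_1,\dots,x_{r-1};y):=o(x_1,\dots,x_{r-1},y;1).$$
For $r\ge1$ we have $h\mathsf d_i=\mathsf d_ih$ when $i\le r$, and $h\mathsf d_{r+1}=\mathrm{id}$. So there is no cohomology for $r\ge1$. For $r=0$, the cocycles are exactly the elements $o(y)=y\,o(1)$, with $o(1)\in F_{j-1}(T)$ arbitrary.

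These cocycles are the image of (3.2). Thus (3.2) is a quasi-isomorphism on the associated graded complexes, and hence a quasi-isomorphism. ∎

**Mandelstam variables.** We can now control the ideal in (3.1).

**Proposition 3.3.** For the differential $D_\mu$, the group $H^2(\mathfrak i)$ vanishes in weights $w\ge1$, and $H^1(\mathfrak i)$ vanishes in weights $w\ge2$. The $1$-cocycles of weight one in $\mathfrak i$ are multiples of $s_{12}\mu$.

*Proof.* Filter $\mathfrak i$ by the polynomial degree $k$, which removes $\partial$ from the differential. Then filter by the number of brackets in the left factor, which removes $[\lambda\otimes m,-]$. Both filtrations are finite in each degree and weight. It therefore suffices to bound the $\delta$-cohomology of
$$E_k:=\prod_n\big(\mathsf{Ger}(n)\otimes R_n^k\otimes\mathsf{Ger}(n)\big)^{S_n},\qquad k\ge1,$$
where $R_n^k$ consists of the polynomials of degree $k$.

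The de Rham complex in the variables $p_i^2$, with the $s_{ij}$ held constant, gives an exact sequence
$$0\to R_n^k\to R_n^{+,k}\to R_n^{+,k-1}\otimes\mathbb K^n\to\dots\to\Lambda^k\mathbb K^n\to0 .$$
It is compatible with $\delta$, since the substitution $p_*=p_a+p_c$ sends $\mathrm d(p_*^2)$ to $\mathrm d(p_a^2)+\mathrm d(p_c^2)$.

We have $R_n^+=\mathrm{Sym}(\mathrm{Sym}^2\mathbb K^n)$. So $R_n^{+,k-i}\otimes\Lambda^i\mathbb K^n$ is the image of a projector in $\mathbb K[S_j]$ acting on $(\mathbb K^n)^{\otimes j}$, where $j=2k-i$ and the projector does not depend on $n$. Consequently, $E_k$ has a resolution whose term in position $i$ is a direct summand of $C_{2k-i}$, for $0\le i\le k$.

By Lemma 3.2, position $i$ contributes at most one class in total degree $4k-i-2$. All its other contributions have total degree at least $4k-i$.

For $k\ge2$, all these degrees are at least $4$. For $k=1$, the only contributions of total degree at most $2$ are $u_2$, in degree $2$, and $u_1$, in degree $1$. They have no brackets and have arities $2$ and $1$, so their weights are $0$ and $1$, respectively. This proves the vanishing statements.

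Finally, the elements of $\mathfrak i$ of degree one and weight one are spanned by $s_{12}\,\lambda\otimes m$ and $s_{12}\,m\otimes\lambda$. Only multiples of their difference are $\partial$-closed. ∎

### 3.3. The Grothendieck–Teichmüller group

Let $\pi:\mathsf{Ger}_\infty\to\mathsf{Ger}$ be the minimal resolution. Since $\mathsf{Ger}$ is Koszul self-dual, Maurer–Cartan elements of $\bar{\mathfrak g}$ are operad maps $\mathsf{Ger}_\infty\to\mathsf{Ger}$. After changing the sign of $\lambda$ in the right factor, the element $\mu$ corresponds to $\pi$. So $(\bar{\mathfrak g},[\mu,-])$ is the deformation complex of $\pi$, whose cohomology in low degrees is known.

**Theorem 3.4** (Willwacher [12, Theorems 1.1–1.3]). The space $H^0(\bar{\mathfrak g})$ is one-dimensional. The part of $H^1(\bar{\mathfrak g})$ of positive weight is isomorphic to $\mathfrak{grt}_1$ with its usual grading. Each $\xi\in\mathfrak{grt}_1$ is represented by $\pi\circ\tilde\xi$ for a closed derivation $\tilde\xi$ of $\mathsf{Ger}_\infty$.

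The space $H^0(\bar{\mathfrak g})$ is spanned by $\lambda\otimes\lambda$. The group $\mathrm{GRT}_1=\exp\mathfrak{grt}_1$ [20] acts on gauge classes of Maurer–Cartan elements of $\bar{\mathfrak g}$ by precomposition with $\exp\tilde\xi$, cf. [21, §3.1].

**Theorem 3.5.** Setting the Mandelstam variables to zero identifies the equivalence classes of universal double copies with the gauge classes of Maurer–Cartan elements of $\bar{\mathfrak g}$ with leading term $\mu$. The group $\mathrm{GRT}_1$ acts simply transitively on these classes.

*Proof.* By Proposition 3.1, we may work in $\mathfrak g$. All inductions below are over the weight.

*Existence of lifts.* Let $\bar l$ be a Maurer–Cartan element of $\bar{\mathfrak g}$. Suppose that a lift $l$ with leading term $\mu$ satisfies the Maurer–Cartan equation below weight $w\ge1$. Its curvature $\partial l+l\bullet l$ lies in $\mathfrak i$. By the Bianchi identity, the part of weight $w$ of the curvature is $D_\mu$-closed. By Proposition 3.3 it is exact in $\mathfrak i$, so we can remove it without changing $\bar l$.

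*Uniqueness of lifts.* Gauge parameters lift from $\bar{\mathfrak g}$ to $\mathfrak g$. It therefore suffices to compare two Maurer–Cartan elements $l$ and $l'$ with the same image $\bar l$. In weight one, they differ by a multiple of $s_{12}\mu$.

Applying $\Delta_L$ to the Maurer–Cartan equation and using (2.3) gives
$$\big(D_l\Delta_Ll\big)_I=\sigma_I\,l_I . \tag{3.4}$$
The right-hand side lies in $\mathfrak i$ and starts with $s_{12}\mu$. A gauge transformation by a multiple of $\Delta_Ll$ thus preserves $\bar l$ and removes the difference in weight one.

If $l$ and $l'$ agree below weight $w\ge2$, their difference in weight $w$ is a cocycle in $\mathfrak i$. By Proposition 3.3, a gauge transformation with parameter in $\mathfrak i$ removes it.

*Transitivity.* Choose $\xi\mapsto\tilde\xi$ to be linear and to preserve weight, and put $\bar l_\xi:=\pi\circ\exp\tilde\xi$. If $\xi$ is changed in weight $w$, then $\bar l_\xi$ first changes in weight $w$, by a cocycle representing that change.

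Suppose that $\exp(\eta)\cdot\bar l_\xi$ agrees with a given $\bar l$ below weight $w$. The difference in weight $w$ is a cocycle. By Theorem 3.4, we can remove it by changing $\xi$ and $\eta$ in weight $w$. Hence $\bar l$ is gauge equivalent to some $\bar l_\xi$.

*Freeness.* Suppose that $\bar l_{\xi'}=\exp(\eta)\cdot\bar l_\xi$, where $\xi$ and $\xi'$ first differ in weight $w$. Then $w\ge3$, since $\mathfrak{grt}_1$ starts in weight three. The part of $\eta$ of weight one is therefore a cocycle, and so a multiple of $\lambda\otimes\lambda$.

By (3.4), multiples of $\Delta_L\bar l_\xi=-\lambda\otimes\lambda+\cdots$ stabilise $\bar l_\xi$. We may thus assume that $\eta$ has no part of weight one.

If $\eta$ started below weight $w$, its leading term would be another non-zero $0$-cocycle. This contradicts Theorem 3.4, because $\bar{\mathfrak g}$ has no elements of negative degree. So $\eta$ starts in weight at least $w$. The difference of $\xi'$ and $\xi$ in weight $w$ is then exact, which is a contradiction. ∎

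**Comments.** The Lie algebra $\mathfrak{grt}_1$ vanishes in weights one and two and is one-dimensional in weight three. The syngamy therefore has no universal corrections at orders $\alpha$ and $\alpha^2$, and exactly one at order $\alpha^3$. There are infinitely many independent corrections, because $\mathfrak{grt}_1$ contains a free Lie algebra with one generator in each odd weight $3,5,7,\dots$ [22].

Representatives in $\mathfrak g(\mathcal D^\Delta)$ act on all of $\hat{\mathfrak B}$ and have $b_-$ as a derivation. For strict factors, they therefore also deform the derived double copy $(\hat{\mathfrak B}[[t]],d_++t\,b_-)$ of [8].

## 4. Actions from metric BV■-algebras

**Cyclic structure.** The operad $\mathsf{BV}$ is cyclic in the sense of [23], with $m$ invariant and $b$ self-adjoint. Assigning the momentum $p_0:=-\sum_ip_i$ to the output makes $\mathcal P$ a cyclic dg operad.

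Let $\mathcal V(n)$ be the quotient of $\mathcal P(n)$ by the operations with $b_-$ on any of the $n+1$ legs. We call its elements *vertices*. By Lemma 2.2, the map $k\mapsto b_-k$ is an isomorphism $\mathcal V(n)\to\mathcal S(n)$ for $n\ge2$. We use it to transport the action of $S_{n+1}$ to $\mathcal S(n)$. This action commutes with $\partial$. An element is *cyclic* if it is invariant; an example is $\mu=b_-(m\otimes m)$.

Elements of degree one in $\mathfrak g(\mathcal S)$ correspond to even vertices. Composing two of them glues their vertices along a line carrying $b_-$. This gluing is symmetric, since $b_-$ is self-adjoint. The bracket of two cyclic elements of degree one is the sum over all distributions of the legs between the two vertices, and is therefore cyclic.

**Soft limits.** The next lemma shows that consistency at the next multiplicity forces crossing symmetry.

**Lemma 4.1.** Let $X\in\mathcal S(n)^{S_n}$, $n\ge3$, be $\partial$-closed of degree one. If the $\partial$-cohomology class of $Y:=[\mu,X]$ is $S_{n+2}$-invariant, then the class of $X$ is $S_{n+1}$-invariant.

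*Proof.* Label the output of $Y$ by $0$ and its inputs by $I\sqcup\{z\}$, where $|I|=n$. For $i\in I$, define
$$W_i:\mathcal D(I\sqcup\{z\})\to\mathcal D(I),\qquad (W_if)(\psi):=f(\psi\,\omega_{zi})\big|_{s_{zj}=0\text{ for all }j}.$$
By (2.4), $W_i$ anticommutes with $\partial$.

Consider any sum
$$Y'=\sum_{\{a,c\}}X_{ac}\circ_{\{a,c\}}\mu+\sum_a\mu\circ_{(I\sqcup\{z\})\setminus\{a\}}X_a, \tag{4.1}$$
where $a$ and $c$ run over the inputs, and all $X_{ac}$ and $X_a$ are closed elements of $\mathcal D(n)$ with $2n-3$ brackets. The computation in Appendix A gives
$$W_iY'=X_z-X_{zi}, \tag{4.2}$$
where the composite input of $X_{zi}$ is labelled $i$.

Since $\mathcal D^\Delta\to\mathcal S$ is a quasi-isomorphism, we may assume that $X\in\mathcal D^\Delta(n)$. Then $Y$ has the form (4.1) with all coefficients equal to $X$. Hence $W_iY=0$.

Let $\tau$ be the transposition of $0$ and $z$. Each term of $Y$ is a cubic vertex glued to the vertex of $X$, with the output leg of $X$ pointing towards $0$. In $\tau Y$, this leg points towards $z$ instead. Thus $\tau Y$ also has the form (4.1), and its coefficients are permuted copies of $X$. In particular,
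$$X_z=X,\qquad X_{zi}=\tau_iX,$$
where $\tau_i$ transposes $0$ and $i$.

Replace every coefficient by a cohomologous element of $\mathcal D^\Delta(n)$, and call the result $Y'$. By hypothesis, $Y'-Y$ is exact in $\mathcal S$, and hence in $\mathcal D^\Delta$. By (4.2), $X_z-X_{zi}$ is then exact in $\mathcal D(n)$. Its primitive is maximal and so lies in $\mathcal D^\Delta(n)$.

Thus $X$ and $\tau_iX$ are cohomologous. The transpositions $\tau_i$ generate $S_{n+1}$. ∎

**Theorem 4.2.** Every universal double copy is equivalent to a cyclic one.

*Proof.* By Proposition 3.1, we may assume that $l_2=g(s_{12})\mu$ for a power series $g$ with $g(0)=1$. Since $s_{12}\mu$ is exact, a gauge transformation of arity two achieves $l_2=\mu$.

Suppose that $l_2,\dots,l_{n-1}$ are cyclic, where $n\ge3$. The Maurer–Cartan equation in arity $n$ shows that $\partial l_n$ is cyclic. Let $X$ be $l_n$ minus its average over $S_{n+1}$. Then $X$ is closed.

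The equation in arity $n+1$ shows that $\partial l_{n+1}+[\mu,X]$ is cyclic. By Lemma 4.1, the class of $X$ is $S_{n+1}$-invariant. Its average is zero, so $X=\partial\eta$ for some $S_n$-invariant $\eta$ of arity $n$.

The gauge transformation $\exp\eta$ makes $l_n$ cyclic and leaves the lower products unchanged. Since $\eta$ has weight at least $n-1$, the composition of these transformations converges. ∎

**The action.** Suppose that both factors carry invariant metrics of degree $-3$ that pair opposite momenta. Let $\langle-,-\rangle$ be the product metric on $\hat{\mathfrak B}$. Where $\Box$ is invertible, the syngamy has the metric [1]
$$\langle x,y\rangle_{\mathfrak K}=(-1)^{|x|}\langle\Box^{-1}d_-x,y\rangle .$$
Since $[d_-,b_-]=2\Box$, we have
$$\langle b_-x,y\rangle_{\mathfrak K}=-2(-1)^{|x|}\langle x,y\rangle\qquad\text{for } y\in\mathfrak K .$$
A cyclic universal double copy $l_n=b_-k_n$ is therefore a cyclic $L_\infty$-algebra for this same metric. Up to an overall constant, its action is
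$$S=\tfrac14\langle\Box^{-1}d_-d_+\phi,\phi\rangle+\sum_{n\ge2}\frac1{(n+1)!}\langle k_n(\phi,\dots,\phi),\phi\rangle .$$
At each order in $\alpha$, the vertices are polynomial in the momenta. The inverse of $\Box$ occurs only in the kinetic term, which is that of [1].

## 5. Example: the closed string

In this section, $\mathbb K=\mathbb C$.

### 5.1. Configuration space integrals

Fix a smooth, compactly supported function $\chi$ on $[0,\infty)$ that equals $1$ near $0$. Let $|I|=n\ge2$, put $z_{ij}:=z_i-z_j$, and define for $\psi\in\mathcal A(I)$ of top degree
$$G_I(\psi):=\frac1{(2\pi\mathrm i)^{n-1}}\int_{\mathbb C^I/\mathbb C}\chi\Big(\max_{i,j}|z_{ij}|\Big)\prod_{i<j}|z_{ij}|^{2s_{ij}}\,\psi . \tag{5.1}$$
The quotient is by translations, and the integral converges when all $\operatorname{Re}s_{ij}>0$. We regard $G_I$ as a maximal, permutation-invariant element of $\mathcal D(I)$ whose coefficients are functions of the $s_{ij}$. For $|I|=1$, we set $G_I:=\mathrm{id}$.

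**Lemma 5.1.** The functional $G_I$ continues meromorphically to a neighbourhood of $s=0$. It has at most simple poles, along the hyperplanes $\sigma_S=0$ for $S\subseteq I$ with $|S|\ge2$. With $X_S:=\operatorname{Res}_{\sigma_S=0}G_S$, we have
$$\operatorname{Res}_{\sigma_S=0}G_I=G_{I/S}\circ_SX_S,\qquad \partial X_S=0 . \tag{5.2}$$

*Proof.* Pull the integral back to the wonderful model of the braid arrangement [24], in which all diagonals, including the origin, are blown up. The boundary is a normal crossing divisor with components $D_S$. The function $z_{ij}$ vanishes to first order along those $D_S$ with $i,j\in S$.

After applying a partition of unity, the integrand has the local form
$$f\,\prod_{a=1}^r|x_a|^{2\sigma_{S_a}}\frac{\mathrm dx_a\wedge\mathrm d\bar x_a}{|x_a|^2}$$
times a volume form in the remaining coordinates. Here $x_a=0$ defines $D_{S_a}$, and $f$ is Lipschitz in the coordinates and holomorphic in $s$.

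For each $a$, split $f$ into its value at $x_a=0$ and the remainder. An iterated remainder in $r'$ variables is bounded by a constant times $\min|x_a|\le\prod|x_a|^{1/r'}$, so its integral converges near $s=0$. Each variable that has been set to zero in $f$ can be integrated over a disc, which gives a simple pole in $\sigma_{S_a}$.

This proves the continuation. It also shows that the residue at $\sigma_S=0$ is obtained by restricting to $D_S$, with the same continuation in the remaining exponents.

Near $D_S$, write $z_i=z_*+xw_i$ for $i\in S$. As $x\to0$, the logarithmic forms factorise according to (2.5). The product $\prod|z_{ij}|^{2s_{ij}}$ factorises into the products for $I/S$ and $S$, with $s_{*j}=\sum_{i\in S}s_{ij}$. The maximum in (5.1) becomes the maximum for $I/S$. Both factors are integrated against forms of even degree with their complex orientations, so no signs arise. This gives the first identity in (5.2).

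The residue $X_S$ does not change if we replace the cut-off in $G_S$ by any smooth, compactly supported function $\chi'$ that equals $1$ near the origin. Put $U:=\prod|z_{ij}|^{2s_{ij}}$, so that $\mathrm dU=U\Theta$. For large $\operatorname{Re}s_{ij}$, Stokes' theorem gives
$$\int\chi'\,U\,\Theta\psi=-\int\mathrm d\chi'\wedge U\psi .$$
The continuation of the right-hand side has no pole at $\sigma_S=0$, because $\mathrm d\chi'$ vanishes near the origin. By (2.4), $\partial X_S=0$. ∎

### 5.2. Local vertices and amplitudes

**Vertices.** Define operations $l^{\rm cl}_n$ recursively by
$$\partial G_I+\sum_{k\ge2}\ \sum_{I=S_1\sqcup\dots\sqcup S_k}l^{\rm cl}_k(G_{S_1},\dots,G_{S_k})=0, \tag{5.3}$$
where the inner sum runs over unordered partitions. The partition into singletons contributes $l^{\rm cl}_I$ itself.

**Currents.** Consider external states $\phi_i=a_i\otimes\bar a_i$, where $a_i$ and $\bar a_i$ have degree one, carry the null momentum $p_i$, and are annihilated by $d$ and $b$. Write $P_S:=\sum_{i\in S}p_i$. With the propagator $b_+/2\Box$ of [1], the tree-level currents of a universal double copy $l$ are given by $\Phi_{\{i\}}=\phi_i$ and
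$$\Phi_S=\frac{\mathcal J_S}{P_S^2},\qquad \mathcal J_S:=-\tfrac12b_+\sum_{k\ge2}\ \sum_{S=S_1\sqcup\dots\sqcup S_k}l_k(\Phi_{S_1},\dots,\Phi_{S_k}). \tag{5.4}$$
The amputated current $\mathcal J_I$ at $P_I^2=0$ is the tree amplitude with its last leg left open.

For a permutation $\rho$ of $2,\dots,n$, define the kinematic numerator
$$N_\rho:=\{\dots\{\{a_1,a_{\rho(2)}\},a_{\rho(3)}\}\dots,a_{\rho(n)}\},$$
and define $\bar N_\rho$ in the same way from the $\bar a_i$. The closed-string sphere integrals [14, 15] are the analytic continuations of
$$J(\rho|\rho'):=\frac1{\pi^{n-2}}\int\frac{\mathrm d^2z_3\cdots\mathrm d^2z_n\ \prod_{i<j}|z_{ij}|^{2\alpha s_{ij}}}{z_{1\rho(2)}\cdots z_{\rho(n-1)\rho(n)}\ \bar z_{1\rho'(2)}\cdots\bar z_{\rho'(n-1)\rho'(n)}} .$$
Here $z_1=0$, $z_2=1$, the last puncture is at infinity, and $\mathrm d^2z$ is the area element.

**Theorem 5.2.** The operations $l_n^{\rm cl}$ are holomorphic at $s=0$, and their Taylor series form a universal double copy. Suppose that $P_I^2=0$, and that $P_S^2\ne0$ for all proper subsets $S$ with $|S|\geq2$. Then
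$$\mathcal J_I=\pm\,\alpha^{n-2}\sum_{\rho,\rho'}J(\rho|\rho')\,N_\rho\otimes\bar N_{\rho'}, \tag{5.5}$$
where the sign depends only on $n$.

*Proof.* *Holomorphy.* Assume that $l^{\rm cl}_k$ is holomorphic for $k<n$. By (5.3) and Lemma 5.1, $l_I^{\rm cl}$ has at most simple poles along the hyperplanes $\sigma_T=0$. For $T=I$, the residue is $-\partial X_I=0$.

For a proper subset $T$, only the partitions with $T$ inside one block contribute to the residue. These are the partitions of $I/T$. By (5.2),
$$\operatorname{Res}_{\sigma_T=0}l_I^{\rm cl}=-\Big(\partial G_{I/T}+\sum l^{\rm cl}_k(G,\dots,G)\Big)\circ_TX_T .$$
This vanishes by (5.3) for $I/T$. All residues vanish, so $l_I^{\rm cl}$ is holomorphic.

*Homotopy Jacobi identities.* Equation (5.3) says that the invertible formal map $G=\mathrm{id}+G_2+\cdots$ intertwines $d_+$ with $d_++l^{\rm cl}$. The latter therefore squares to zero. This identity holds with meromorphic coefficients, and hence for the Taylor series.

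A radial integration gives $G_2=s_{12}^{-1}g(s_{12})\,\lambda\otimes\lambda$, where $g$ is holomorphic and $g(0)=1$. So $l_2^{\rm cl}=g(s_{12})\mu$. By Proposition 3.1, $l^{\rm cl}$ is a universal double copy.

*Amplitudes.* Restoring $\alpha$ replaces $G_S(s)$ by $G_S^\alpha:=\alpha^{|S|-1}G_S(\alpha s)$. Since $G_S$ is maximal, (2.3) gives
$$(\Delta_L+\Delta_R)\,\partial G_S^\alpha=2\sigma_SG_S^\alpha .$$
For our external states, $\sigma_S=P_S^2$. Induction using (5.3) and (5.4) then shows that $\Phi_S=G_S^\alpha(\phi)$ and $\mathcal J_I=(\sigma_IG_I^\alpha)(\phi)$. At $P_I^2=0$, this gives
$$\mathcal J_I=\alpha^{n-2}X_I(\alpha s)(\phi).$$

Up to a sign depending only on $n$, the nested brackets with orderings $\rho$ are dual to the basis $\omega_{1\rho(2)}\omega_{\rho(2)\rho(3)}\cdots\omega_{\rho(n-1)\rho(n)}$ of top forms. Reordering the differentials $\mathrm dz_i$ gives a factor $\operatorname{sgn}\rho$. This cancels the Koszul sign from reordering the odd elements $a_i$. Finally, taking the residue removes the integral over the overall complex scale and leaves $J(\rho|\rho')$. ∎

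By Theorem 4.2, this theory has an action with local vertices whenever the two factors are metric.

**Four points.** Let $n=3$ and $(s,t,u):=\alpha(s_{13},s_{23},s_{12})$, so that $s+t+u=0$. Integration by parts makes the four integrals $J(\rho|\rho')$ multiples of one another, with coefficients independent of $\alpha$. The complex beta integral then shows that (5.5) is the amplitude of the syngamy multiplied by
$$\frac{\Gamma(1+s)\Gamma(1+t)\Gamma(1+u)}{\Gamma(1-s)\Gamma(1-t)\Gamma(1-u)}=1-2\zeta(3)\,stu+\cdots .$$

The four-point amplitude of the syngamy is non-zero for the biadjoint scalar theory of [1], and amplitudes are invariant under field redefinitions. Hence $l^{\rm cl}$ is not equivalent to the syngamy. It follows that the unique correction at order $\alpha^3$ allowed by Theorem 3.5 is a multiple of the $\zeta(3)$ correction of the closed string.

## Appendix A. Proofs by direct computation

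**Equation (3.3).** Write $e_r:=\{x_1,\dots\{x_r,y\}\dots\}$, an operation of degree $-r$. For even arguments, the Jacobi identity reads
$$\{\{x,x'\},y\}=-\{x,\{x',y\}\}-\{x',\{x,y\}\}.$$
Inserting $\lambda$ at $x_i$ moves it past $r-i$ brackets. Hence
$$e_r\circ_{x_i}\lambda=(-1)^{r-i+1}\big(e_{r+1}+e_{r+1}|_{x_i\leftrightarrow x_{i+1}}\big),\qquad e_r\circ_y\lambda=e_{r+1}.$$

Let $f=o\otimes(e_rv)$ and $\nu=m\otimes\lambda$, so that
$$\delta f=\nu\bullet f-(-1)^{|o|+r+|v|}f\bullet\nu .$$
The terms in which the new bracket acts on $v$, or is inserted into $v$, increase $|T|$ and drop out of the associated graded complex.

Of the remaining terms, $\nu\bullet f$ contributes $(-1)^{|o|}\mathsf d_0o$ to the coefficient of $e_{r+1}v$. The contribution of $f\bullet\nu$ is
$$(-1)^{|v|}\Big(\sum_{i=1}^r(-1)^{r-i+1}\mathsf d_io+\mathsf d_{r+1}o\Big).$$
Together, these give $(-1)^{|o|}\sum_{i=0}^{r+1}(-1)^i\mathsf d_io$.

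**Equation (4.2).** Let $X'$ be any of the coefficients in (4.1) that has $z$ as an input. Then each $W_jX'$ is closed, has arity $n-1\ge2$, and has $2n-4$ brackets. It vanishes by Lemma 2.2.

By (2.5), this removes all terms $X_{ac}\circ\mu$ with $z\notin\{a,c\}$. It also removes all terms $\mu\circ X_a$ with $a\notin\{z,i\}$.

In the term $\mu\circ X_i$, the form $\omega_{zi}$ is absorbed by $\mu$. The coefficient $X_i$ is then evaluated on a form of degree $2n-3$ in the $n-1$ points other than $z$. Every such form is zero.

In a term $X_{zc}\circ\mu$ with $c\ne i$, the operation $\mu$ is evaluated on $1$, which gives zero.

Two terms remain, and in both of them $\psi$ has odd degree. For $X_{zi}\circ\mu$, the map (2.5) sends $\psi\,\omega_{zi}$ to $\psi\otimes\omega_{zi}$, and
$$(X_{zi}\otimes\mu)(\psi\otimes\omega_{zi})=-X_{zi}(\psi).$$
For $\mu\circ X_z$, it sends $\psi\,\omega_{zi}$ to $-\omega_{z*}\otimes\psi$, and
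$$(\mu\otimes X_z)(-\omega_{z*}\otimes\psi)=X_z(\psi).$$
Their sum is (4.2).
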